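# A nonlinear quantum-dynamical system of fermions with positive energy based on the Sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zarmi turned Hirota's soliton solutions of the Sine-Gordon equation into a diagonal operator on a fermionic Fock space. No Hamiltonian that is bounded below can generate the motion of that operator. Here it is obtained as the infinite-mass limit of a family of Heisenberg fields on the same space. For every soliton mass $M>1/2$ and any number of solitons, the fields are unitary and evolve with a positive relativistic Hamiltonian. They solve the symmetrically ordered Sine-Gordon equation exactly, with ordinary operator products and no renormalization. Energy and momentum are integrals of the field's own densities. The large-distance behavior of the fields yields Zamolodchikov's soliton-soliton amplitude, at the coupling that the Dashen-Hasslacher-Neveu formula assigns to $M$.

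&nbsp;

The Sine-Gordon (SG) equation has been quantized along two lines. In field theory, the mass spectrum [1], the S-matrix [2] and the form factors [3] are known, and a normal-ordered field equation holds for matrix elements [4]. The second line concentrates on the solitons. Goldstone and Jackiw studied the field equation between soliton states at weak coupling [5]. Ruijsenaars and Schneider described $N$ solitons as relativistic particles [6], whose quantum eigenfunctions have factorized asymptotics [7]. Babelon, Bernard and Smirnov imposed Weyl relations on soliton variables, and recovered form factors of the restricted model at reflectionless couplings [8]. Zarmi obtained a Fock-space operator that obeys the nonlinear equation itself, by inserting number operators in Hirota's formula [9], and extended it to (1+2) dimensions [10]. That operator is diagonal. It commutes with the Hamiltonian proposed for it, so its time dependence is prescribed and not generated.

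This paper asks whether an exact operator solution on the same Fock space can evolve by Heisenberg's equation with a positive Hamiltonian. It can, for all particle numbers and without expansion in the coupling. Two ingredients are borrowed. The operator ordering is that of the noncommutative SG equation of Lechtenfeld, Mazzanti, Penati, Popov and Tamassia [11], a reduction of the non-Abelian Toda lattice [12]. The algebraic form of the solution comes from the operator method for solitons, based on a Lyapunov equation [13, 14]. The new step is to make each Hirota phase canonically conjugate to its rapidity, and to compensate by rotating the spectral parameters into the complex plane. The operator that must then be inverted is unbounded, and its Cauchy part is singular at equal rapidities, so the inversion requires its own analysis.

The SG equation is

$$u_{xx}-u_{tt}=\partial_y\partial_z u=\sin u,\qquad y=\tfrac12(x-t),\quad z=\tfrac12(x+t). \tag{1}$$

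With rapidities $\theta_j$ and $\theta_{jk}=\theta_j-\theta_k$, Hirota's solution [15] reads

$$u=4\tan^{-1}(g/f),\qquad f+ig=\sum_{I\subset\{1,\dots,N\}} i^{|I|}\prod_{j\in I}e^{\xi_j}\prod_{\substack{j,k\in I\\ j<k}}\tanh^2\tfrac12\theta_{jk}, \tag{2}$$

$$\xi_j=ye^{\theta_j}+ze^{-\theta_j}+\delta_j. \tag{3}$$

The wave number and spin projection of [9] are $q=\cosh\theta$ and $\sigma=\operatorname{sgn}\theta$. Wave numbers are positive, as in the operators of [9], and the phases $\delta_j$ are real, so all solitons are kinks. The $N$-particle sector of the Fock space $\mathcal F$ is the antisymmetric part of $\mathcal H=L^2(\mathbb R^N,d\theta)$. Zarmi's operator, denoted here by $U_0(t,x)$, is multiplication by $u$ with $\delta_j=\delta(\theta_j)$.

Commutativity has to be given up. By Borchers' theorem [16], if $H$ is bounded below and conjugation by $e^{itH}$ preserves a von Neumann algebra for all $t$, then these automorphisms of the algebra are inner. On an Abelian algebra they are therefore trivial. Hence a Heisenberg field whose values generate an Abelian algebra is static. In particular, no such $H$ generates $U_0(t,x)$.

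For noncommuting fields, Eq. (1) is written in first-order form. Unitary operators $W_\pm$ stand for $e^{\pm iu/2}$, and a symmetric operator $J$ stands for $\partial_yu$:

$$\partial_yW_\pm=\pm\tfrac i2\,W_\pm J,\qquad \partial_zJ=\sin U,\qquad e^{iU}\equiv W_-^{-1}W_+ . \tag{4}$$

Eliminating $J$ gives the equations of [11]. Eliminating $W_\pm$ gives

$$\partial_y e^{iU}=\tfrac i2\left(Je^{iU}+e^{iU}J\right),\qquad \partial_zJ=\sin U. \tag{5}$$

Thus one product is symmetrized, and $\sin U$ is the ordinary function of a self-adjoint operator. For commuting fields, Eq. (5) is Eq. (1).

The construction depends on a mass $M>1/2$ (with $\hbar=1$). Define $\gamma\in(0,\pi)$, $\omega$ and $\kappa$ by

$$2M\sin\tfrac12\gamma=1,\qquad \omega=e^{i\gamma/2},\qquad \kappa=\cos\tfrac12\gamma . \tag{6}$$

The energy and momentum are

$$H\pm P=MQ_\pm,\qquad Q_\pm=\sum_j e^{\pm\theta_j}, \tag{7}$$

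so that $H\ge0$. Every field evolves according to

$$O(t,x)=TOT^{-1},\qquad T=e^{i(tH-xP)}=e^{iM(zQ_--yQ_+)}. \tag{8}$$

The Hirota phases are replaced by self-adjoint operators $\Xi_j$:

$$X_j=-i\gamma\,\partial/\partial\theta_j,\qquad \Xi_j=\Omega_jX_j\Omega_j^{-1},\qquad B_j=e^{-\Xi_j/2}. \tag{9}$$

Here $\Omega_j=\Omega(\theta_j;\{\theta_k\}_{k\ne j})$, where $\Omega$ is any measurable function of modulus one. It plays the role of the arbitrary phases in Eq. (3). Put $a_j=e^{\theta_j}$ and $\lambda_j=\bar\omega a_j$. Let $A$, $\Lambda$ and $B$ be the diagonal matrices with entries $a_j$, $\lambda_j$ and $B_j$, and define two columns and a Cauchy matrix:

$$b_j=a_j^{1/2},\qquad c_j=\frac{b_j}{\bar\lambda_j},\qquad C_{jk}=\frac{2b_jb_k}{\bar\lambda_j+\lambda_k}=\frac1{\cosh\frac12(\theta_{jk}+i\gamma)} . \tag{10}$$

For $s=\pm1$, the fields at the origin are

$$R_s=(C+isB^2)^{-1},\qquad W_s=1-2c^*R_sb,\qquad J=2i\,b^*(R_+-R_-)\,b. \tag{11}$$

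The inverse is defined through a quadratic form below. These operators commute with permutations of the particles, and hence act in $\mathcal F$. On the vacuum, $W_s=1$ and $J=0$. The main result is the following.

**(I)** *For every $M>1/2$ and every $\Omega$, the operators $W_\pm$ extend to unitary operators on $\mathcal F$, and $J$ is symmetric on the domain $D(H)$. The Heisenberg fields obey Eq. (4) on every vector of $D(H)$, with derivatives taken in norm. If $\Omega_j$ depends only on rapidity differences, then $W_\pm(t,x)$ are also scalar fields under Lorentz boosts.*

It follows that Eq. (5) holds between vectors of $D(H)$.

The proof of (I) begins with estimates at fixed $\theta$. For $v\in\mathbb C^N$,

$$|v|_C^2\equiv v^*Cv=2\int_0^\infty\Big|\sum_jb_jv_je^{-\lambda_jr}\Big|^2dr .$$

Hence $C>0$ when the rapidities are distinct, and $\|C\|\le\operatorname{tr}C=N/\kappa$. Eq. (10) gives

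$$\Lambda^*C+C\Lambda=2bb^*,\qquad (\Lambda^*)^{-1}C+C\Lambda^{-1}=2cc^*,\qquad c^*\Lambda=b^* . \tag{12}$$

Let $\Lambda^\dagger$ be the adjoint of $\Lambda$ for the scalar product defined by $C$. Then $\Lambda+\Lambda^\dagger=2C^{-1}bb^*$ is nonnegative, with trace $2\kappa Q_+$. In a $C$-orthonormal basis that makes $\Lambda$ triangular, the diagonal entries of $\Lambda+\Lambda^\dagger$ are $2\kappa a_j$. The off-diagonal entries of $\Lambda$ therefore have moduli at most $2\sqrt{a_ja_k}$, and its Hilbert-Schmidt norm is at most $\sqrt2\,Q_+$. The same argument applies to $\Lambda^{-1}$. Thus

$$b^*C^{-1}b=\kappa Q_+,\qquad c^*C^{-1}c=\kappa Q_-,\qquad |\Lambda^{\pm1}v|_C\le\sqrt2\,Q_\pm|v|_C . \tag{13}$$

By the Paley-Wiener theorem, the domain of $e^{-X_j/2}$ is the Hardy space of the strip $0<\operatorname{Im}\theta_j<\gamma/2$, and this operator shifts $\theta_j$ by $i\gamma/2$. Call a function $\mu(\theta)$ a *$j$-multiplier* if it is holomorphic in $\theta_j$ in this strip, continuous in $\theta_j$ up to the edges, and bounded uniformly in all variables. Such a function preserves $D(B_j)$. Since it commutes with $\Omega_j$,

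$$B_j\,\mu=\mu^{(j)}B_j\ \text{ on }D(B_j),\qquad \mu^{(j)}\equiv\mu(\dots,\theta_j+\tfrac i2\gamma,\dots). \tag{14}$$

Put $E=Q_++Q_-=2H/M$. In each strip,

$$|\arg E|\le\tfrac12\gamma,\qquad \kappa E(\operatorname{Re}\theta)\le\operatorname{Re}E\le|E|\le E(\operatorname{Re}\theta).$$

Let $\mathcal D$ consist of those $v\in D(B)\subset\mathcal H\otimes\mathbb C^N$ for which $E^nv$ and $E^nBv$ are square integrable for all $n$. Insert the multiplier $e^{-\varepsilon E}$ and let $\varepsilon\to0$. This shows that $\mathcal D$ is a core for $B$, and that on $\mathcal D$ Eq. (14) also holds for functions that grow like a power of $E$. In particular,

$$B\Lambda^{\pm1}=A^{\pm1}B,\qquad BQ_\pm=\left[Q_\pm+(\omega^{\pm1}-1)A^{\pm1}\right]B . \tag{15}$$

The first relation is the reason for the factor $\bar\omega$ in $\lambda_j$.

Let $V_\alpha$ be the closure of the set of pairs $(v,Bv)$, $v\in\mathcal D$, in the norm

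$$\|v\|_\alpha^2=\|E^\alpha C^{1/2}v\|^2+\|E^\alpha Bv\|^2 . \tag{16}$$

The members of a pair in $V_\alpha$ are still written $v$ and $Bv$. Let $V'_\alpha$ be the antidual of $V_{-\alpha}$, and let $\mathcal H_\alpha$ be the space of functions with finite norm $\|E^\alpha\psi\|$. Scalar products are antilinear in the first entry. In each of the three scales, a space is densely embedded in those of lower index, and $\mathcal H_1=D(H)$.

Multiplication by $E^\beta$ is an isomorphism of $V_\alpha$ onto $V_{\alpha-\beta}$. By Eqs. (13) and (15), and by duality, the following maps are bounded:

$$\begin{aligned}\Lambda^{\pm1},\,Q_\pm&:V_\alpha\to V_{\alpha-1}, & b^*,\,c^*&:V_\alpha\to\mathcal H_{\alpha-1/2},\\ (\Lambda^*)^{\pm1},\,Q_\pm&:V'_\alpha\to V'_{\alpha-1}, & b,\,c&:\mathcal H_{\alpha+1/2}\to V'_\alpha .\end{aligned} \tag{17}$$

The expression $C+isB^2$ means the map $D_s:V_\alpha\to V'_\alpha$ given by the form

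$$d_s(w,v)=\langle C^{1/2}w,C^{1/2}v\rangle+is\langle Bw,Bv\rangle . \tag{18}$$

This map is invertible for $|\alpha|\le\frac12$. Indeed, for $v\in V_0$,

$$d\equiv d_s(E^\alpha v,E^{-\alpha}v)=\|C^{1/2}v\|^2+is\sum_j\big\langle (Bv)_j,\,e^{-2i\alpha\arg E^{(j)}}(Bv)_j\big\rangle . \tag{19}$$

The angles in the sum are at most $\gamma/2$ in modulus. Hence $s\operatorname{Im}d\ge\kappa\|Bv\|^2$, while $\|C^{1/2}v\|^2\le|d|+\|Bv\|^2$. It follows that $\|v\|_0^2\le(1+2/\kappa)|d|$. The Lax-Milgram theorem now provides $R_s=D_s^{-1}:V'_\alpha\to V_\alpha$, with a bound independent of $N$. By uniqueness, the inverses for different $\alpha$ agree.

Consequently $W_s$ and the three operators

$$\tilde W_s=1-2b^*R_sc,\qquad p_s=b^*R_sb,\qquad \tilde p_s=c^*R_sc \tag{20}$$

are bounded from $\mathcal H_1$ to $\mathcal H$, and from $\mathcal H$ to $\mathcal H_{-1}$. Since $\overline{d_s(w,v)}=d_{-s}(v,w)$, the formal adjoints of $W_s$ and $p_s$ are $\tilde W_{-s}$ and $p_{-s}$. In particular, $J=2i(p_+-p_-)$ is symmetric on $\mathcal H_1$.

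The rest of the proof is algebraic. By Eq. (15), for $v,w\in V_{1/2}$,

$$\langle B\Lambda w,Bv\rangle=\langle Bw,B\Lambda v\rangle=\langle Bw,ABv\rangle,$$

$$d_s(Q_+w,v)-d_s(w,Q_+v)=is(\bar\omega-\omega)\langle Bw,ABv\rangle .$$

Eq. (6) says that $iM(\bar\omega-\omega)=1$. Together with Eq. (12), this gives two identities between maps from $V_{1/2}$ to $V'_{-1/2}$:

$$\Lambda^*D_s+D_{-s}\Lambda=2bb^*,\qquad \Lambda^*D_s+D_s\Lambda=2bb^*+2iM[Q_+,D_s]. \tag{21}$$

In accordance with Eq. (8), write $\partial_yO=-iM[Q_+,O]$ and $\partial_zO=iM[Q_-,O]$. Multiplying Eq. (21) on both sides by the inverses gives identities between maps from $V'_{1/2}$ to $V_{-1/2}$:

$$R_{-s}\Lambda^*+\Lambda R_s=2R_{-s}bb^*R_s, \tag{22}$$

$$R_s\Lambda^*+\Lambda R_s=2R_sbb^*R_s+2\,\partial_yR_s . \tag{23}$$

Each identity has a mirror image, proved in the same way, in which $(\Lambda,b,c,Q_+)$ is replaced by $(\Lambda^{-1},c,b,-Q_-)$. The mirror exchanges $y$ with $z$, $W_s$ with $\tilde W_s$, and $p_s$ with $\tilde p_s$.

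Multiply Eq. (22) by $c^*$ on the left and $c$ on the right. The result is $W_{-s}\tilde W_s=1$ on $\mathcal H_1$, and its mirror image is $\tilde W_{-s}W_s=1$. Taking expectation values gives $\|\tilde W_s\psi\|=\|W_s\psi\|=\|\psi\|$ for $\psi\in\mathcal H_1$. Thus $W_s$ and its adjoint are both isometric, so $W_s$ is unitary and $\tilde W_s=W_{-s}^{-1}$.

The same multiplication, applied to Eq. (23), gives the first of the following equations. The second is its mirror image:

$$\partial_y\tilde p_s=\tfrac14\left(1-W_sW_{-s}^{-1}\right),\qquad \partial_zp_s=\tfrac14\left(1-W_{-s}^{-1}W_s\right). \tag{24}$$

Hence $\partial_zJ=\sin U$. Next, subtract Eq. (22), with $s$ reversed, from Eq. (23):

$$2\,\partial_yR_s=(\Lambda-2R_sbb^*)(R_s-R_{-s}).$$

Multiplication by $c^*$ on the left and $b$ on the right yields

$$\partial_yW_s=W_s(p_{-s}-p_s)=\tfrac{is}2\,W_sJ . \tag{25}$$

For $\psi\in\mathcal H_1$, the vector $T^{-1}\psi$ is continuous in $\mathcal H_1$ and continuously differentiable in $\mathcal H$. Between such vectors, the commutators above are therefore true derivatives. The right-hand sides of Eqs. (24) and (25), translated and applied to $\psi$, are norm continuous. Integration then shows that the derivatives exist in norm. The bound $\|J\psi\|\le\text{const}\,\|H\psi\|$ is uniform in $N$, so the same holds in $\mathcal F$.

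Finally, let $\Omega_j$ depend only on differences. A common shift of the rapidities leaves $C$ and $B$ unchanged, and multiplies $b$ and $c$ by reciprocal positive constants. It therefore commutes with $W_s$, while it acts on $Q_\pm$ as a boost. This completes the proof of (I).

The one-kink field is elementary. For $N=1$, one has $C=1/\kappa$. Put $h=a^{-1/2}R_sb\psi$, and test the equation for $R_sb\psi$ with $a^{-1/2}w$, $w\in\mathcal D$. Eq. (14) gives $(\kappa^{-1}+is\omega B^2)h=\psi$. Since $W_s\psi=\psi-2\omega h$,

$$W_s=K_s(\Xi),\qquad K_s(\xi)=\frac{is\kappa e^{-\xi}-\omega}{is\kappa e^{-\xi}+\bar\omega}\,. \tag{26}$$

The remaining results concern limits, and all rest on one compactness argument. The function $m=\prod_{k<l}\tanh\frac12\theta_{kl}$ is a $j$-multiplier for every $j$, bounded by one. Cauchy's determinant formula gives

$$\det C=\kappa^{-N}\prod_{k<l}\left|\frac{\lambda_k-\lambda_l}{\lambda_k+\bar\lambda_l}\right|^2\ge\kappa^{-N}m^2 . \tag{27}$$

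Hence $C\ge N^{1-N}m^2$. As $B_j$ is closed, every $v\in V_0$ obeys

$$mv_j\in D(B_j),\qquad B_jmv_j=m^{(j)}(Bv)_j . \tag{28}$$

Consider a sequence of systems on $\mathcal H$, labeled by $n$, in which the $\Omega_j$ vary and $\gamma$ is either fixed or tends to zero. Permutation symmetry is not needed here. Symbols without $n$ refer to the limit. For $\psi\in\mathcal H_1$, the vectors $v^n=R_s^nb\psi$ obey $\|v^n\|_0\le\sqrt2\,\|E^{1/2}\psi\|$, by Eqs. (13) and (18). Along a subsequence there are weak limits

$$C_n^{1/2}v^n\rightharpoonup C^{1/2}v,\qquad B^nv^n\rightharpoonup v' .$$

The matrices $mC_n^{-1/2}$ converge boundedly almost everywhere, so $mv^n\rightharpoonup mv$. Eq. (13) and dominated convergence give

$$\langle\phi,W_s^n\psi\rangle\to\langle\phi,\psi-2c^*v\rangle\qquad(\phi\in\mathcal H_1). \tag{29}$$

Write $\Xi_j^n\to+\infty$ if its spectral projection on every half-line $(-\infty,r]$ tends strongly to zero, and define $\Xi_j^n\to-\infty$ similarly. There are three rules.

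(a) If $\Xi_j^n\to+\infty$, then $(Cv)_j=b_j\psi$.

(b) If $\Xi_j^n\to-\infty$, then $v_j=0$.

(c) If $\Xi_j^n\to\Xi_j$ in the strong resolvent sense, then $mv_j\in D(B_j)$, and

$$B_jmv_j=m^{(j)}v'_j,\qquad \langle w,(Cv)_j-b_j\psi\rangle+is\langle B_jw,v'_j\rangle=0\quad\text{for all }w\in D(B_j). \tag{30}$$

To prove them, let $w\in\mathcal H$ and $w^n=F(\Xi_j^n)w$. For (a), let $F$ be the indicator of $[0,\infty)$. Then $w^n\to w$ and $B_j^nw^n\to0$, and one tests the $j$-th equation for $v^n$ with $w^n$. For (b), let $F$ be the indicator of $(-\infty,0]$. Then $w^n\to w$, and Eq. (28) gives

$$\langle w^n,mv_j^n\rangle=\big\langle (B_j^n)^{-1}w^n,\,m_n^{(j)}(B^nv^n)_j\big\rangle\to0 .$$

For (c), let $F$ be continuous with compact support. Then $w^n\to F(\Xi_j)w$ and $B_j^nw^n\to B_jF(\Xi_j)w$. Test both Eq. (28) and the $j$-th equation with $w^n$. The vectors $F(\Xi_j)w$ form a core for $B_j$, so Eq. (30) follows.

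Translations produce cases (a) and (b). Eq. (8) amounts to replacing $\Omega_j$ by $T\Omega_j$, that is,

$$X_j\to X_j+\gamma M\left(ye^{\theta_j}+ze^{-\theta_j}\right). \tag{31}$$

If $\varphi(\theta_j)$ is positive and continuous, then $X_j+r\varphi\to\pm\infty$ as $r\to\pm\infty$. The reason is that $X_j/r+\varphi$ tends to $\varphi$ on the core $C_c^\infty$, hence in the strong resolvent sense, and the spectral projection of $\varphi$ on $(-\infty,0]$ vanishes.

The first application recovers the operator of [9].

**(II)** *Let $\Omega_j=e^{-i\chi_j/\gamma}$, with $\chi_j$ real and locally absolutely continuous in $\theta_j$. Suppose that $\partial\chi_j/\partial\theta_j\to\delta_j$ in $L^2_{\rm loc}(\mathbb R^N)$ as $M\to\infty$. Then $W_\pm(t,x)$ converges strongly to multiplication by $e^{\pm iu/2}$, with $u$ given by Eq. (2). In particular, for $\delta\in L^2_{\rm loc}$ and $\chi_j=\int_0^{\theta_j}\delta$,*

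$$W_\pm(t,x)\to e^{\pm iU_0(t,x)/2}\quad\text{strongly on }\mathcal F. \tag{32}$$

Here $\gamma\to0$ and $\gamma M\to1$. The translated $\Xi_j$ tends to $\xi_j$ of Eq. (3) on $C_c^\infty(\mathbb R^N)$, which is a core for $\xi_j$. Rule (c) therefore applies to every $j$, with $m^{(j)}=m$. It gives $(C+isY)v=b\psi$ almost everywhere, where $Y=\operatorname{diag}(e^{-\xi_j})$. At $\gamma=0$, Eq. (12) reads $C-2bc^*=-ACA^{-1}$. Hence

$$1-2c^*(C+isY)^{-1}b=\frac{\det(isY-C)}{\det(isY+C)}=\frac{\det(1+isY^{-1}C)}{\det(1-isY^{-1}C)}=\frac{f+isg}{f-isg}=e^{isu/2}. \tag{33}$$

The determinants have been expanded in principal minors by Eq. (27). The limit does not depend on the subsequence, so Eq. (29) gives weak convergence. Unitary operators that converge weakly to a unitary operator converge strongly. This proves (II).

The Hamiltonian was introduced in Eq. (7) as that of free particles. It is also the energy carried by the field.

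**(III)** *Let $e^{i\tilde U}=W_+W_-^{-1}$. As quadratic forms on $D(H)$, along any light ray of the indicated direction,*

$$H+P=\frac1{4\sin\gamma}\int_{-\infty}^{\infty}(1-\cos U)\,dz,\qquad H-P=\frac1{4\sin\gamma}\int_{-\infty}^{\infty}(1-\cos\tilde U)\,dy . \tag{34}$$

By Eq. (24), $1-\cos U=2\,\partial_z(p_++p_-)$. As $z\to-\infty$, rule (b) gives $\langle\psi,p_s\psi\rangle\to0$. As $z\to+\infty$, rule (a) gives $v=C^{-1}b\psi$, so that $\langle\psi,p_s\psi\rangle\to\kappa\langle\psi,Q_+\psi\rangle$ by Eq. (13). The first integral is thus $4\kappa Q_+=4\sin\gamma\,(H+P)$. The integrand is nonnegative, so the sectors may be summed. The second formula is the mirror image of the first. This proves (III).

The interaction of the kinks shows when they are moved apart. Define

$$S(\theta)=e^{-i\eta(\theta)},\qquad \eta(\theta)=\int_0^\infty\frac{\sinh\frac12(\pi-\gamma)k}{\cosh\frac12\pi k\,\sinh\frac12\gamma k}\,\frac{\sin k\theta}{k}\,dk . \tag{35}$$

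This is the soliton-soliton amplitude of the quantum field theory [2, 3], in the fermionic convention $S(0)=1$. The usual coupling $\beta$ is given by $\gamma=\pi\beta^2/(8\pi-\beta^2)$.

**(IV)** *Fix $j$ and a set $L$ of other indices. Let $T_r=\exp(-iM\sum_{k\ne j}r_k\sinh\theta_k)$ move the kinks in $L$ to the left ($r_k\to-\infty$) and the remaining ones to the right ($r_k\to+\infty$). Then, for every $\Omega$, strongly on $\mathcal H$,*

$$T_r^{-1}W_sT_r\to(-e^{i\gamma})^{|L|}\,\Gamma_jK_s(X_j)\Gamma_j^{-1},\qquad \Gamma_j=\Omega_j\prod_{k\in L}S(\theta_{jk})^{-1}. \tag{36}$$

Rule (a) applies to $k\in L$, rule (c) to $j$, and rule (b) to all other indices. At fixed $\theta$, consider the rational function

$$G(\zeta)=\sum_{k\in L\cup\{j\}}\frac{2b_kv_k}{\zeta+\lambda_k}-\psi .$$

It obeys $b_kG(\bar\lambda_k)=(Cv)_k-b_k\psi$ and $G(0)=2c^*v-\psi$. By rule (a), it vanishes at $\bar\lambda_k$ for $k\in L$. Its value at infinity and its residue at $-\lambda_j$ then determine it:

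$$G(\zeta)=\left(\frac{2b_j\ell v_j}{\zeta+\lambda_j}-\psi\right)\prod_{k\in L}\frac{\zeta-\bar\lambda_k}{\zeta+\lambda_k},\qquad \ell=\prod_{k\in L}\frac{\lambda_j-\lambda_k}{\lambda_j+\bar\lambda_k}=\prod_{k\in L}\frac{\bar\omega\sinh\frac12\theta_{jk}}{\cosh\frac12(\theta_{jk}-i\gamma)} .$$

Evaluation at $\bar\lambda_j$ and at $0$ gives

$$(Cv)_j-b_j\psi=\bar\ell\left(\kappa^{-1}\ell v_j-b_j\psi\right),\qquad \psi-2c^*v=(-e^{i\gamma})^{|L|}\left(\psi-2\bar c_j\ell v_j\right). \tag{37}$$

By Eq. (27), $\kappa^{-1}|\ell|^2$ is the Schur complement of the $L$ block in the $L\cup\{j\}$ block of $C$. Hence $|\ell v_j|\le|v|_C$, and $\ell v_j\in\mathcal H$.

The function $\ell$ is a $j$-multiplier, with $|\ell^{(j)}|=\prod_{k\in L}|\tanh(\frac12\theta_{jk}+\frac i4\gamma)|$. The amplitude $S$ enters because it cancels this modulus. By Eq. (35), $S^{\pm1}$ are holomorphic and bounded for $0\le\operatorname{Im}\theta\le\gamma/2$, and a standard cosine transform gives

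$$\log\left|S(\theta+\tfrac i2\gamma)\right|=\int_0^\infty\frac{\sinh\frac12(\pi-\gamma)k}{k\cosh\frac12\pi k}\cos k\theta\,dk=\log\left|\coth(\tfrac12\theta+\tfrac i4\gamma)\right| . \tag{38}$$

Put $S_L=\prod_{k\in L}S(\theta_{jk})$, $\rho=S_L\ell$ and $h=\rho v_j\in\mathcal H$. Then $\rho$ is a $j$-multiplier with $|\rho^{(j)}|=1$. With Eq. (37), Eq. (30) becomes

$$B_jmh=m^{(j)}\rho^{(j)}v_j',\qquad \langle\rho w,\kappa^{-1}h-b_jS_L\psi\rangle+is\langle B_j\rho w,\rho^{(j)}v_j'\rangle=0 . \tag{39}$$

It remains to remove the factors $m$ and $\rho$, which vanish at coinciding rapidities. For $0<\varepsilon<1$, let $m_\varepsilon$ be the product over all pairs of $\tanh\frac12\theta_{kl}\,/\tanh\frac12(\theta_{kl}+i\varepsilon)$, with $j$ written first in the pairs that contain it. Both $m_\varepsilon/m$ and $m_\varepsilon/\rho$ are $j$-multipliers. The functions $m_\varepsilon$ and $m_\varepsilon^{(j)}$ are bounded by one, and tend to one almost everywhere as $\varepsilon\to0$.

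The first relation in Eq. (39) thus holds with $m_\varepsilon$ in place of $m$. Since $B_j$ is closed, $h\in D(B_j)$ and $B_jh=\rho^{(j)}v'_j$. Moreover, for $w\in D(B_j)$, the vectors $m_\varepsilon w$ lie in $\rho D(B_j)$ and tend to $w$ in the graph norm. Hence $\rho D(B_j)$ is a core, and the second relation gives

$$h=(\kappa^{-1}+isB_j^2)^{-1}b_jS_L\psi .$$

This is the one-kink problem for the state $S_L\psi$, with the other rapidities as parameters. By Eqs. (26), (29) and (37), the weak limit is $(-e^{i\gamma})^{|L|}S_L^{-1}K_s(\Xi_j)S_L$. It is unitary, so the convergence is strong. This proves (IV).

When kink $k$ is moved from the left of kink $j$ to its right, $\Gamma_j$ is multiplied by $S(\theta_{jk})$. This factor does not depend on $\Omega$, so the amplitude has not been put in through the phases. Now choose

$$\Omega_j=\prod_{k\ne j}S(\theta_{jk})^{1/2},\qquad S^{1/2}\equiv e^{-i\eta/2}.$$

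The fields are then Poincaré covariant. Since $\eta$ is odd, and factors independent of $\theta_j$ commute with $X_j$, one operator serves for all $j$ in Eq. (36), in any given spatial order of the kinks:

$$\Gamma=\prod_{k\text{ left of }l}S(\theta_{kl})^{1/2}.$$

Widely separated kinks in a state $\Psi$ therefore look like free kinks in the state $\Gamma^{-1}\Psi$. In the incoming order the faster kinks are on the left, and in the outgoing order they are on the right. The scattering operator, read from these spatial asymptotics, is

$$\Gamma_{\rm out}^{-1}\Gamma_{\rm in}=\prod_{k<l}S(|\theta_{kl}|). \tag{40}$$

The relation between $M$ and $\gamma$ is also forced. Had they been chosen independently, the equation would have acquired the factor $(2M\sin\frac12\gamma)^2$ in front of $\sin U$. The mass of small oscillations is thus $2M\sin\frac12\gamma$, with the same $\gamma$ as in Eq. (35). This is the Dashen-Hasslacher-Neveu mass of the lightest breather [1]. The range $0<\gamma<\pi$ is the whole attractive regime, $0<\beta^2<4\pi$.

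Like the unperturbed system of [9], the present one conserves the particle number and contains no antikinks or breathers. It is not claimed that the fields commute at spacelike separation, or that they coincide with the local fields of the full theory.
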